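\documentclass{iopart}
\def\d{\,{\rm d}}
\def\e{{\rm e}}
\def\cE{{\cal E}}
\def\cB{{\cal B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent{\it Proof.} }{\hfill\rule{1ex}{1ex}\par\medskip}
\eqnobysec

\begin{document}

\paper[Chronology of charged perfect-fluid universes]{A chronology criterion for
cylindrically symmetric charged perfect-fluid universes}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which stationary cylindrically symmetric universes with a rigidly
rotating charged perfect fluid contain closed timelike curves. No metric function
is assumed constant, and the Lorentz force is arbitrary. If the axis is regular,
the space is radially complete and the weak energy condition holds, then
chronology is preserved if and only if the total redshift-weighted flux of the
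vorticity vanishes. Otherwise the universe is totally vicious. Under the dominant
energy condition the chronological universes are globally hyperbolic. For
barotropic fluids without the Lorentz force we also prove a theorem that needs no
completeness. A geodesically complete family of exact solutions with $0<p<\mu$
shows that both alternatives occur in the presence of rotation.
\end{abstract}

\section{Introduction}

The rotating universes of van Stockum \cite{Stockum} and G\"odel \cite{Godel}
contain closed timelike curves (CTC), and several charged generalizations of them
are known (\cite{Som}, \cite{Banerji}, \cite{Mit}). Klep\'a\v{c} and Horsk\'y
\cite{KH} integrated the equations of a rigidly rotating charged perfect fluid in
two cases: for constant $g_{tt}$, and for constant $g_{zz}$ with vanishing
Lorentz force. They found CTC in an example of each class and observed that the
magnetic field favours them. Later they added a scalar field (\cite{KH2},
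\cite{KH3}). Ivanov solved the case of charged dust with constant specific charge
\cite{Ivanov1}. He also constructed neutral solutions with a linear equation of
state and found CTC in all the realistic ones \cite{Ivanov2}. Other exact
solutions are given in \cite{Krasinski}, \cite{Davidson}, \cite{Celerier} and
\cite{BKO}, and the subject is reviewed in \cite{BSW}.

Where these works examine chronology, they do so for one explicit metric at a
time. General results exist in $2+1$ dimensions. Menotti and Seminara \cite{MS}
and Raeymaekers \cite{Ray} showed that, under an energy condition, CTC which are
absent at infinity are absent everywhere. Those theorems do not say when CTC
{\it must} appear.

Here we give a necessary and sufficient condition for the whole system of
\cite{KH}, without the restrictions that define its two classes
(theorem~\ref{main}). It implies that every radially complete rotating universe
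of this kind with a regular axis and the weak energy condition contains CTC,
unless its vorticity changes sign. A change of sign requires an electric and a
magnetic field together, and we show by an exact solution that it can indeed save
chronology. To our knowledge the criterion, theorem~\ref{baro} and the
chronological rotating solutions are new.

The paper is arranged as follows. Section~\ref{sec2} contains the field equations
and section~\ref{sec3} their general solution in quadratures. The criterion is
proved in section~\ref{sec4}. Section~\ref{sec5} treats barotropic fluids without
the Lorentz force, and section~\ref{sec6} gives the examples.

\section{The Einstein-Maxwell equations\label{sec2}}

We take the comoving metric and the potential of \cite{KH}, with $c=G=1$ and
$\varphi$ of period $2\pi$. The freedom in the radial coordinate $x$ is used to
write
\begin{equation}\label{metric}
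\eqalign{\d s^2=\e^{2\alpha}(\d t+f\d\varphi)^2-l^2\d\varphi^2-\e^{2\gamma}\d z^2
-l^{-2}\e^{2\alpha+2\gamma}\d x^2\ ,\\
{\rm A}=m\d\varphi+n\d t\ .}
\end{equation}
All functions depend on $x$ only, and a prime denotes $\d/\d x$. The fluid has
velocity $u=\e^{-\alpha}\partial_t$, energy density $\mu$, pressure $p$ and
electric current $\rho u$. A cosmological constant may be included in $\mu$ and
$p$. The vorticity points along $z$, with signed magnitude
\begin{equation}\label{vort}
\omega=\frac12f'\e^{-\gamma}\ .
\end{equation}

Since $\sqrt{-g}=\e^{2\alpha+2\gamma}$, the Maxwell equations read
\begin{equation}\label{maxwell}
m'-fn'=B\ ,\qquad
4\pi\rho=-\e^{-\alpha-2\gamma}\left(l^2n'\e^{-2\alpha}+Bf\right)'\ ,
\end{equation}
with $B$ constant. The comoving magnetic field is $B\e^{-\alpha-\gamma}$ and the
comoving electric field is $ln'\e^{-2\alpha-\gamma}$. As in \cite{KH}, vanishing
Lorentz force will mean $n'=0$.

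We shall also use the harmonic radial coordinate $\tau$ (see \cite{Bronnikov}),
defined by $\d\tau=\d x/l^2$. A dot denotes $\d/\d\tau$. Put
\begin{equation}\label{defs}
\eqalign{W=l\e^{\alpha}\ ,\quad R=l\e^{-\alpha}\ ,\quad V=W\e^{\gamma}\ ,\quad
w=\dot W/W\ ,\\
h=\e^{2\alpha}f'\ ,\quad k=\dot f/R=hR\ ,\quad
\cE=\dot n\e^{-\alpha}\ ,\quad \cB=Bl\ ,\\
D=8\pi(\mu+p)V^2\ ,\quad \Pi=8\pi pV^2\ .}
\end{equation}
Thus $\cE$ and $\cB$ are the two comoving fields multiplied by $V$.

The radial part of the metric is $-V^2\d\tau^2$, and $V^2$ is the determinant of
the block $g_{ij}$, where $i,j=t,\varphi,z$. With
$K^i{}_j=\frac12g^{ia}\dot g_{aj}$ the Einstein equations therefore take the form
\[
\fl \dot K^i{}_j=8\pi V^2\left(T^i{}_j-\frac12T\delta^i_j\right),\qquad
({\rm tr}\,K)^2-{\rm tr}\,K^2=16\pi V^2T_{\hat x\hat x}\ .
\]
One has $K^\varphi{}_t=-h/2$, $K^t{}_t=\dot\alpha+fh/2$ and
$4\pi T^\varphi{}_t=-Bn'\e^{-2\alpha-2\gamma}$. The independent equations are
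those for $\dot K^\varphi{}_t$, $\dot K^t{}_t+f\dot K^\varphi{}_t$,
$\dot K^z{}_z$ and $\dot K^t{}_t+\dot K^\varphi{}_\varphi$, together with the
constraint. In this order they give
\begin{eqnarray}
h=b+4Bn\ ,\qquad b={\rm const}\ ,\label{Ea}\\
\ddot\alpha=\Pi+\frac12D+\cE^2+\cB^2-\frac12k^2\ ,\label{Eb}\\
\ddot\gamma=\Pi-\frac12D-\cE^2+\cB^2\ ,\label{Ec}\\
\dot w=2\Pi\ ,\label{Ed}\\
w(\dot\alpha+\dot\gamma)-\dot\alpha^2+\frac14k^2=\Pi-\cE^2+\cB^2\ .\label{Ee}
\end{eqnarray}
When the other equations hold, the derivative of \eref{Ee} is equivalent to the
Euler equation
\begin{equation}\label{euler}
p'+(\mu+p)\alpha'+\rho n'\e^{-\alpha}=0\ .
\end{equation}

\section{General solution -- neither $\alpha$ nor $\gamma$ need be constant\label{sec3}}

The fluid variables drop out of the combinations \eref{Eb} $+$ \eref{Ec}
$-\,2\times$\eref{Ee} and \eref{Ed} $-$ \eref{Eb} $-$ \eref{Ec}. In the
coordinate $x$ these are
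\begin{eqnarray}
\alpha''+\gamma''-2\alpha'\gamma'=2n'^2\e^{-2\alpha}\ ,\label{gam}\\
\left[(l^2)'-2\gamma'l^2\right]'=\e^{2\alpha}f'^2-4B^2\ .\label{ell}
\end{eqnarray}
The first equation is linear in $\gamma'$ and the second in $l^2$. For arbitrary
$\alpha(x)$ and $n(x)$ we obtain successively
\begin{equation}\label{general}
\eqalign{f=\int(b+4Bn)\e^{-2\alpha}\d x\ ,\qquad m=\int(B+fn')\d x\ ,\\
\gamma'=\e^{2\alpha}\int\left(2n'^2\e^{-2\alpha}-\alpha''\right)\e^{-2\alpha}\d x\ ,\\
l^2=\e^{2\gamma}\int J\e^{-2\gamma}\d x\ ,\qquad
J=\int\left(\e^{2\alpha}f'^2-4B^2\right)\d x\ .}
\end{equation}
The remaining equations \eref{Ec} and \eref{Ed} determine the fluid,
\begin{equation}\label{matter}
\eqalign{16\pi p\,\e^{2\alpha+2\gamma}=\left[\frac12J+l^2(\alpha'+\gamma')\right]'\ ,\\
4\pi(\mu-p)\e^{2\alpha+2\gamma}=B^2-l^2n'^2\e^{-2\alpha}-(l^2\gamma')'\ ,}
\end{equation}
and $\rho$ follows from \eref{maxwell}. Each step is reversible, so this is the
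general solution wherever $l^2>0$. The two classes of \cite{KH} are the cases
$\alpha'=0$ and $\gamma'=n'=0$.

\subsection{Regular axis and radial extent}

By a {\it universe} we mean a solution with the following properties. The
functions $\alpha,\gamma,f,l^2,m,n$ are smooth on an interval
$0\leq x<x_*\leq\infty$ and vanish at $x=0$. Moreover $(l^2)'(0)=2$, and $l>0$
for $x>0$. The coordinates $t$ and $z$ take all real values. The metric is then
smooth on ${\bf R}^4$, with $\sqrt{2x}$ as a polar radius near the axis. On the
axis the magnetic field is $B$ and the vorticity is $\omega_0=b/2$.

We put $\tau=0$ at some $x>0$, so that $-\infty<\tau<\tau_*\leq\infty$. Integrals
over $\tau$ written without limits run from $0$ to $\tau_*$. The proper distance
$r$ from the axis and the conformal distance $\xi$ are given by
\begin{equation}\label{dist}
\d r=V\d\tau\ ,\qquad \d\xi=\e^{-\gamma}\d r=W\d\tau\ .
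\end{equation}
Their limits at $x_*$ are denoted by $r_*$ and $\xi_*$. A universe is
{\it radially complete} if $r_*=\infty$.

Our criterion will also apply when only $\xi_*=\infty$. This covers singular
universes such as that of van Stockum and the force-free first-class example of
\cite{KH} with $C<0$. In both of them $\alpha=0$, $x_*=\infty$ and $l^2=O(x)$.

\subsection{Energy conditions}

The energy conditions are imposed on the fluid. The null condition $\mu+p\geq0$
means $D\geq0$. The weak condition adds $\mu\geq0$, that is $\Pi\leq D$. The
dominant condition $\mu\geq|p|$ means $D\geq0$ and $2\Pi\leq D$.

\section{Closed timelike curves\label{sec4}}

Define
\begin{equation}\label{Pq}
P_\pm=R\pm f\ ,\qquad q_\pm=\dot P_\pm/R=\dot R/R\pm k\ .
\end{equation}
Light guided around a circle of constant $x$ and $z$ returns after the coordinate
time $2\pi P_+$ or $2\pi P_-$, according to its direction. We have
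\begin{equation}\label{gpp}
g_{\varphi\varphi}=-\e^{2\alpha}P_+P_-\ ,\qquad g^{tt}=P_+P_-/l^2\ .
\end{equation}
The difference $4\pi f$ of the two times is the Sagnac delay. By \eref{vort},
$2\pi f$ is also the flux of $2\omega\e^{-\alpha}$ through the disc bounded by the
circle, the area element being $l\d r\d\varphi$.

Since $\dot R/R=w-2\dot\alpha$, equations \eref{Ea}, \eref{Eb} and \eref{Ed} give
\begin{equation}\label{Rk}
\frac{\d^2\ln R}{\d\tau^2}=k^2-D-2\cE^2-2\cB^2\ ,\qquad
\dot k=k\frac{\dot R}{R}+4\cE\cB\ .
\end{equation}
Their sum and difference are
\begin{equation}\label{q}
\dot q_\pm=\pm kq_\pm-S_\pm\ ,\qquad S_\pm=D+2(\cE\mp\cB)^2\ .
\end{equation}
If $D\geq0$, then $q_\pm\exp(\mp\int_0^\tau k)$ does not increase. Hence
{\it once $q_+$ or $q_-$ is negative, it remains negative at all larger radii.}
The reflection $\varphi\to-\varphi$ interchanges the two signs.

\subsection{The two causal types}

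The first lemma is a four-dimensional counterpart of the results of \cite{MS} and
\cite{Ray}. Its last step is Carter's argument \cite{Carter}. A spacetime is
totally vicious if any point can be joined to any other by a future-directed
timelike curve.

\begin{lemma}\label{types}
A universe with $\mu+p\geq0$ is of one of two types.

{\rm (A)} $P_\pm>0$ for all $x>0$. Then $t$ is a time function, and the universe
is stably causal.

{\rm (B)} The circles of constant $t,x,z$ are spacelike for $0<x<x_0$, null at
$x_0$ and timelike for all $x>x_0$, where $x_0<x_*$. Then
$\liminf_{x\to x_*}|f|>0$, and the universe is totally vicious.
\end{lemma}

\begin{pf}
Near the axis $R\sim\sqrt{2x}$ and $f=O(x)$, so $P_\pm>0$ there. If neither
function has a zero at $x>0$, then $g^{tt}>0$ everywhere, and we have type (A).

Otherwise let $x_0$ be the first zero, say of $P_-$. Then $q_-<0$ at some
$x<x_0$, and therefore from that radius on. For $x>x_0$ the function $P_-$ is
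negative and decreasing, while $P_+=2R-P_->0$ and $f>-P_-$. This proves the
statements about the circles and about $f$.

Fix $x_1>x_0$. There $\partial_\varphi-\delta\,\partial_t$ is timelike and
future-directed for small $\delta>0$, and each turn along it lowers $t$ by
$2\pi\delta$. Because $\partial_t$ is timelike, every compact spatial path lifts
to a future-directed timelike curve with a finite change of $t$. From any event
we can thus travel to $x_1$, make as many turns as we wish, and reach any spatial
position at an arbitrarily early $t$. Waiting there, we reach any prescribed
event.
\end{pf}

\subsection{Chronological universes with non-vanishing flux}

We next show that a chronological universe whose flux does not tend to zero must
end at a finite conformal distance. For $F\geq0$ write
\[
I[F]=\int_0^{\tau_*}\d\tau\int_0^\tau F(\tilde\tau)\d\tilde\tau\ .
\]

\begin{lemma}\label{finite}
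Let a universe of type {\rm (A)} obey the weak energy condition, and suppose that
$f$ does not tend to zero as $x\to x_*$. Then $\xi_*<\infty$. If $h$ is constant,
then in addition
\begin{equation}\label{short}
\tau_*<\infty\ ,\qquad \inf_{\tau\geq0}R>0\ ,\qquad I[RD]<\infty\ .
\end{equation}
\end{lemma}

\begin{pf}
By the remark after \eref{q}, each of the positive functions $P_\pm$ is
eventually monotone. They cannot both tend to zero, because $2f=P_+-P_-$. Hence
$R=\frac12(P_++P_-)\geq R_0>0$ for $\tau\geq0$. There are three cases.

(i) {\it One of $q_\pm$ is negative somewhere.} We may assume that $q_-<0$ for
$\tau\geq0$. Let $P_0$ be the value of $P_-$ at $\tau=0$. The function
$v=-\dot P_-=-Rq_-$ is positive, and $\int v\d\tau\leq P_0$. By \eref{q},
\[
\dot v=RS_--v^2/R\ .
\]
The factor $\psi=\exp\int_0^\tau(v/R)$ lies between $1$ and
$\psi_0=\exp(P_0/R_0)$, and $\d(\psi v)/\d\tau=\psi RS_-\geq RD$. Therefore
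$\psi_0v\geq v(0)+\int_0^\tau RD$. A second integration gives
\[
v(0)\,\tau_*+I[RD]\leq\psi_0P_0\ ,
\]
which proves \eref{short}.

(ii) {\it $q_\pm\geq0$ everywhere and $h$ is constant.} Here $h=b\neq0$, since
otherwise $f$ would vanish identically. From \eref{Pq} we get
$\dot R/R\geq|k|=|b|R$. The positive function $1/R$ thus decreases at a rate of
at least $|b|$, so $\tau_*<\infty$. Furthermore
\[
\frac{\d}{\d\tau}(q_+q_-)=-S_+q_--S_-q_+\leq-D(q_++q_-)\leq-2|b|RD\ .
\]
As $q_+q_-\geq0$, the integral $\int RD\d\tau$ is finite, and \eref{short}
follows.

In cases (i) and (ii), equation \eref{Ed} and the weak energy condition give
$\dot w\leq2D\leq2RD/R_0$. By \eref{short}, $\ln W$ is bounded above on the
finite interval $[0,\tau_*)$. Hence $\xi_*<\infty$.

(iii) {\it $q_\pm\geq0$ everywhere and $h$ is not constant.} Then $B\neq0$ by
\eref{Ea}. Using \eref{Rk} and $l^2=WR$ we find
\[
\frac{\d}{\d\tau}\frac{\dot R}{R^2}
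=-\frac{q_+q_-+D+2\cE^2+2\cB^2}{R}\leq-2B^2W\ .
\]
Since $\dot R\geq0$, the integral $\int W\d\tau$ is finite.
\end{pf}

\subsection{Radially complete chronological universes}

The next argument follows the area of the cylinders of constant $t$ and $x$, in
the spirit of Thorne's C-energy \cite{Thorne}.

\begin{lemma}\label{complete}
A radially complete universe of type {\rm (A)} that obeys the weak energy
condition has $\xi_*=\infty$. If it obeys the dominant energy condition, the
hypersurfaces of constant $t$ are Cauchy surfaces.
\end{lemma}

\begin{pf}
Put $Y=\sqrt{-g_{\varphi\varphi}}$, $\eta=\dot Y/Y$ and $H=\eta+\dot\gamma$. Thus
$H$ is the logarithmic derivative of the area $Y\e^\gamma$. To pass to the frame
orthogonal to the hypersurfaces of constant $t$, define
\[
\fl \chi=\frac{P_+}{P_-}\ ,\qquad U_\pm=\chi^{\mp1}q_\pm\ ,\qquad
j=\frac{U_--U_+}{2}\ ,\qquad \Sigma=\frac{\chi^{-1}S_++\chi S_-}{4}\ .
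\]
The inequality of arithmetic and geometric means gives
\begin{equation}\label{Sigma}
\Sigma\geq\frac12D+|\cE^2-\cB^2|\ .
\end{equation}
From $\dot P_\pm/P_\pm=\frac12(q_\pm+U_\pm)$ and \eref{q} we obtain
\[
\fl \dot\chi/\chi=k-j\ ,\qquad \dot U_\pm=\pm jU_\pm-\chi^{\mp1}S_\pm\ ,\qquad
\eta=\frac12w+\frac14(U_++U_-)\ .
\]
Consequently $\dot\eta=\Pi-\frac12j^2-\Sigma$ and
$q_+q_-=U_+U_-=(2\eta-w)^2-j^2$. The left-hand side of \eref{Ee} equals
$w\dot\gamma+\frac14(w^2-q_+q_-)$. Equations \eref{Ec} and \eref{Ee} therefore
become
\[
\eqalign{\dot H=2\Pi-\frac12D-\cE^2+\cB^2-\frac12j^2-\Sigma\ ,\\
wH=\Pi-\cE^2+\cB^2+\eta^2-\frac14j^2\ .}
\]
Together with \eref{Ed} and \eref{Sigma} they imply
\begin{eqnarray}
\dot H-wH\leq\Pi-D-\eta^2\ ,\label{weak}\\
\dot H\leq2\Pi-D\ ,\qquad \dot w+\dot H-2wH\leq2\Pi-D\ .\label{dom}
\end{eqnarray}

Assume the weak energy condition. Since $\dot V/V=w+H-\eta$, inequality
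\eref{weak} gives
\[
\frac{\d}{\d r}\frac HV\leq-\frac{\eta^2-\eta H+H^2}{V^2}
\leq-\frac34\left(\frac HV\right)^2\ .
\]
If $H/V$ were negative somewhere, it would diverge within a finite proper
distance. As $r_*=\infty$, we conclude that $H\geq0$.

Inequality \eref{weak} also gives $\d(H/W)/\d\tau\leq-\eta^2/W$. Hence there is a
constant $C_0$ such that $0\leq H\leq C_0W$ for $\tau\geq0$ and
$\int(\eta^2/W)\d\tau\leq C_0$. Suppose that $\int W\d\tau$ is finite. Then
$\int H\d\tau$ is finite, and so is $\int|\eta|\d\tau$ by the Cauchy-Schwarz
inequality. Thus $\gamma$ is bounded and $\int W\e^\gamma\d\tau<\infty$, contrary
to $r_*=\infty$. This proves $\xi_*=\infty$.

Now assume the dominant energy condition. By \eref{dom}, $0\leq H\leq H(0)$ for
$\tau\geq0$, and $\dot w+\dot H\leq2H(w+H)$. If $\tau_*$ were finite, Gronwall's
inequality would bound $w$ from above, and hence $W$ as well. This contradicts
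$\xi_*=\infty$. So $\tau_*=\infty$, and because $Y\e^\gamma$ does not decrease,
\begin{equation}\label{optical}
\int Y\e^\gamma\d\tau=\infty\ .
\end{equation}
With $\Omega=\e^{2\alpha}f/Y^2$ the metric is
\[
\d s^2=(W/Y)^2\d t^2-Y^2(\d\varphi-\Omega\d t)^2-\e^{2\gamma}\d z^2-V^2\d\tau^2\ .
\]
Along a causal curve $Y\e^\gamma|\d\tau|\leq|\d t|$. By \eref{optical}, while $t$
stays bounded the curve remains in a region $x\leq x_1<x_*$. In that region
$|\d z/\d t|$ is bounded, so the curve remains in a compact set. In a stably
causal spacetime this is impossible for a future- or past-inextendible causal
curve (\cite{Hawking}, proposition 6.4.7). Hence $t$ takes every real value
exactly once on each inextendible causal curve.
\end{pf}

\subsection{The criterion}

\begin{theorem}\label{main}
Let a universe obey the weak energy condition, and let $r_*=\infty$ or
$\xi_*=\infty$. It is free of CTC if and only if
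\begin{equation}\label{criterion}
\lim_{x\to x_*}f(x)=\lim_{x\to x_*}\int_0^x(2\omega_0+4Bn)\e^{-2\alpha}\d\tilde x=0\ .
\end{equation}
If \eref{criterion} fails, the universe is totally vicious and has null circles at
exactly one radius. If \eref{criterion} holds, the universe is stably causal. In
that case it is globally hyperbolic whenever $r_*=\infty$ and $\mu\geq|p|$.
\end{theorem}

\begin{pf}
If $f\to0$, lemma~\ref{types} excludes type (B). Conversely, a universe of type
(A) has $\xi_*=\infty$, either by hypothesis or by lemma~\ref{complete}. Then
$f\to0$ by lemma~\ref{finite}. The other statements are contained in lemmas
\ref{types} and \ref{complete}.
\end{pf}

\begin{corollary}\label{cor}
Under the hypotheses of theorem~\ref{main}, a universe is totally vicious if its
vorticity is not identically zero and does not change sign. This is so whenever
$\omega_0\neq0$ and either the electric or the magnetic field vanishes
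identically, in particular for every rotating fluid without an electromagnetic
field.
\end{corollary}

\begin{pf}
By \eref{vort}, $f$ is monotone and non-constant. Since $f(0)=0$, it cannot tend
to zero. If $Bn'=0$, then \eref{Ea} shows that $\omega$ has the sign of $\omega_0$
everywhere.
\end{pf}

The hypothesis on the radial extent cannot be omitted, because a thin
neighbourhood of the axis is always chronological. Nor can the weak energy
condition be replaced by the null or the strong one. To see this, take $B=n=0$
and, for $0\leq x<1$,
\[
\fl \e^{\alpha}=\e^{\gamma}=\frac1{1-x}\ ,\qquad
f=\frac b3\left[1-(1-x)^3\right]\ ,\qquad
l^2=\e^{2\alpha}\left(\frac{2f}b+\frac{f^2}2\right)\ .
\]
These functions solve \eref{Ea}, \eref{gam} and \eref{ell}, and $r$ diverges
logarithmically as $x\to1$. Equations \eref{Eb} and \eref{Ec} give
$D=\frac12k^2>0$. Since $\dot\alpha=l^2/(1-x)$ increases, \eref{Eb} also gives
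$\mu+3p>0$. Nevertheless, for $0<b^2\leq12$ we have
$g_{\varphi\varphi}=-\e^{2\alpha}f(4-bf)/(2b)<0$ for all $x>0$, although
$f\to b/3\neq0$.

\section{Barotropic solutions with the vanishing Lorentz force\label{sec5}}

For a given equation of state one does not know in advance whether the solution
is radially complete. It might end at a singularity or at a light cylinder before
any CTC appear. The following theorem excludes this as long as the pressure stays
away from zero.

\begin{theorem}\label{baro}
Let $\mu(p)$ be smooth for $p>0$, with $\mu(p)\geq p$. Consider a universe with
this equation of state and with $p>0$, $n'=0$, $\omega_0\neq0$ and arbitrary $B$.
Suppose that it cannot be continued to larger $x$ with these properties. Then
either it is totally vicious, or $r_*<\infty$, $p\to0$ as $x\to x_*$, and
$\alpha,\gamma,f,\ln l$ have finite limits there.
\end{theorem}

\begin{pf}
Suppose that the universe is of type (A). As $f$ is strictly monotone and $h=b$,
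lemma~\ref{finite} gives \eref{short}. In particular $I[D]<\infty$. We use the
following fact repeatedly. If $\ddot\phi\geq-F$ with $F\geq0$ and $I[F]<\infty$,
then $\phi$ has a limit in $(-\infty,\infty]$ at $\tau_*$. Indeed, adding the
double integral of $F$ to $\phi$ produces a convex function on a finite interval.

From $0\leq\dot w\leq D$ it follows that $\ln W$ has a finite limit. From
$\ddot\gamma\geq-D/2$ it follows that $\gamma$ is bounded below. If $p_0$ is the
pressure on the axis, \eref{euler} gives
\begin{equation}\label{enthalpy}
\alpha=-\int_{p_0}^p\frac{\d\tilde p}{\mu(\tilde p)+\tilde p}\ .
\end{equation}
Where $\alpha\leq0$, this implies $p\geq p_0\e^{-2\alpha}=p_0R/W$, so that
$D\geq16\pi p_0W\e^{2\gamma}R$. Where $\alpha\geq0$, we have $R\leq W$. Hence
$R^2\leq{\rm const}\,(1+RD)$ for $\tau\geq0$, and $I[k^2]=b^2I[R^2]<\infty$.

By \eref{Rk} and the lower bound on $R$, the function $\ln R$ now has a finite
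limit. The same follows for $\alpha$ and $\ln l$, and for $f$ because
$\dot f=bR^2$. It also follows for $\gamma$, because
$|\ddot\gamma|\leq\frac12D+\cB^2$. Thus $V$ has a finite positive limit, and
$r_*<\infty$. By \eref{enthalpy}, $p$ tends to a limit $p_*\in[0,\infty]$.

Suppose that $p_*=\infty$. Then $\alpha$ approaches its limit from above, so
$\dot\alpha$ cannot tend to $+\infty$. Since $\ddot\alpha\geq\frac12(D-k^2)$ and
$k$ is bounded, $\int D\d\tau$ must be finite. Equations \eref{Eb}--\eref{Ed}
then bound $\dot\alpha$, $\dot\gamma$ and $w$, and \eref{Ee} bounds $\Pi$. This
contradicts $p_*=\infty$.

Suppose that $0<p_*<\infty$. With $p(\alpha)$ given by \eref{enthalpy}, equations
\eref{Eb}--\eref{Ed} form a second-order system for $\alpha$, $\gamma$ and
$\ln W$. Its right-hand sides are bounded, and they are smooth near the limiting
values. The solution therefore continues beyond $\tau_*$, and \eref{Ee} is
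preserved by \eref{euler}. This contradicts maximality. Hence $p_*=0$.
\end{pf}

If $\int_0^{p_0}\d p/(\mu+p)$ diverges, \eref{enthalpy} rules out the second
alternative. In particular, {\it every} maximal rotating solution with $n'=0$ and
a constant ratio $0<p/\mu\leq1$ is totally vicious, whatever the values of
$p_0>0$, $\omega_0\neq0$ and $B$. In \cite{Ivanov2} CTC were found for an explicit
family with $B=0$ and $0.41<p/\mu\leq1$, in which $\omega_0$ is fixed by $p_0$.

\section{Example with the non-vanishing Lorentz force\label{sec6}}

It remains to show that a rotating fluid can satisfy \eref{criterion}. Let
$0\leq x<1$ and $y=1-x$. Choose constants $\epsilon$ and $\nu$ with
\begin{equation}\label{range}
|\epsilon|+5|\nu|\leq\frac13\ ,
\end{equation}
and put $\kappa=\frac25\epsilon^2\leq\frac2{45}$. Define
\begin{equation}\label{example}
\eqalign{\e^{\alpha}=y^{-2}\ ,\qquad \e^{-2\gamma}=y^{4/3}\e^{\kappa(1-y^2)}\ ,\\
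n=\epsilon x/y\ ,\qquad f=B\left[\nu(1-y^5)-\epsilon xy^4\right]\ .}
\end{equation}
Then $\alpha'=2/y$, $\gamma'=2/(3y)-\kappa y$ and $n'\e^{-\alpha}=\epsilon$, so
\eref{gam} holds. Equation \eref{Ea} holds with $b=B(5\nu-\epsilon)$. Moreover
\[
\e^{\alpha}f'=B\zeta\ ,\qquad \zeta=y\left[5\nu y+\epsilon(4-5y)\right]\ ,\qquad
|\zeta|\leq\frac13\ .
\]
The function $m$ is given by \eref{general}. The solution of \eref{ell} with a
regular axis is
\begin{equation}\label{exl}
\fl l^2=\e^{2\gamma}\int_0^xJ\e^{-2\gamma}\d\tilde x\ ,\qquad J=2-B^2Q\ ,\qquad
Q=\int_0^x(4-\zeta^2)\d\tilde x\ .
\end{equation}
Neither $Q$ nor $\gamma$ depends on $B$. We may therefore fix $B$, up to its sign,
by
\begin{equation}\label{exB}
B^2\int_0^1Q\e^{-2\gamma}\d x=2\int_0^1\e^{-2\gamma}\d x\ .
\end{equation}
The polynomial $J$ is strictly decreasing on $[0,1]$, and
$\int_0^1J\e^{-2\gamma}\d x=0$. Hence $l^2>0$ for $0<x<1$, and we have a universe
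with $x_*=1$. Integrating from $x=1$ instead gives $l^2=yG$, where
\[
G(x)=-\int_0^1J(1-y\sigma)\,\sigma^{4/3}\e^{\kappa y^2(1-\sigma^2)}\d\sigma
\]
is smooth on the closed interval $[0,1]$ and $G(0)=0$. For $\epsilon=\nu=0$ this
is a static magnetized fluid with $B^2=5/3$, $l^2=2xy$, $8\pi p=y^{16/3}$ and
$\mu=5p/3$.

\subsection{Energy conditions}

Substituting $l^2=yG$ in \eref{ell} gives
\begin{equation}\label{G}
\left(\frac{10}3-2\kappa y^2\right)G'-yG''=B^2(4-\zeta^2)-4\kappa l^2\ .
\end{equation}
At a maximum of $G'$ on $[0,1]$ one has $yG''\leq0$, even if the maximum lies at
an end point. Therefore
\[
G'\leq\frac{4B^2}{10/3-4/45}<\frac54B^2\ ,\qquad
l^2\leq\frac54B^2xy\leq\frac5{16}B^2\ .
\]
At a minimum of $G'$ one has $yG''\geq0$. The right-hand side of \eref{G} is at
least $(4-\frac19-\frac1{18})B^2>\frac{10}3B^2$, so $G'>B^2$. Altogether
\begin{equation}\label{bounds}
B^2<G'<\frac54B^2\ ,\qquad B^2xy\leq l^2\leq\frac54B^2xy\ .
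\end{equation}
Formulae \eref{matter} now yield
\begin{eqnarray}
\fl 16\pi p\,\e^{2\alpha+2\gamma}=\left(\frac83-\kappa y^2\right)G'
-\frac12B^2(4-\zeta^2)+2\kappa l^2\geq\frac{28}{45}B^2\ ,\nonumber\\
\fl 4\pi(\mu-p)\e^{2\alpha+2\gamma}=B^2-\left(\frac23-\kappa y^2\right)G'
-\frac95\epsilon^2l^2\geq\frac5{48}B^2\ .\nonumber
\end{eqnarray}
Thus $0<p<\mu$ everywhere. Both $p$ and $\mu$ lie between positive multiples of
$y^{16/3}$. By \eref{maxwell} also $\rho=O(y^{16/3})$, so the specific charge
$\rho/\mu$ is bounded.

\subsection{Geodesic completeness}

By \eref{bounds}, $\d r/\d x=\e^{\alpha+\gamma}/l$ grows like $y^{-19/6}$. Hence
$r_*=\infty$, and the metric $\d r^2+l^2\d\varphi^2+\e^{2\gamma}\d z^2$ on the
space of fluid world lines is complete.

Along a geodesic with affine parameter $\lambda$, the norm $N$ of the tangent and
the quantity $E=\e^{2\alpha}(\d t/\d\lambda+f\d\varphi/\d\lambda)$ are constant.
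The projection of the geodesic to that space has squared speed
$E^2\e^{-2\alpha}-N$, which is bounded because $\alpha\geq0$. On a finite interval
of $\lambda$ the projection therefore stays in a compact set. The one-form
$f\d\varphi$ is smooth there, so $\d t/\d\lambda$ is bounded too. The geodesic can
thus be continued, and the spacetime is geodesically complete.

\subsection{Closed timelike curves}

Since $f\to B\nu$, theorem~\ref{main} shows that these universes are totally
vicious for $\nu\neq0$ and globally hyperbolic for $\nu=0$. The sign of
$g_{\varphi\varphi}$ can also be checked directly from \eref{bounds}. For
$\nu\neq0$ the ratio $\e^{2\alpha}f^2/l^2$ diverges as $x\to1$, while for $\nu=0$
it is at most $\epsilon^2xy^3<1$.

For $\nu=0$ and $\epsilon\neq0$ the fluid rotates, with $\omega_0=-\epsilon B/2$.
Its vorticity changes sign at $x=1/5$, as corollary~\ref{cor} requires. The
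rescaling $\d s^2\to a^2\d s^2$, ${\rm A}\to a{\rm A}$ with constant $a>0$ divides
both $B$ and $\omega_0$ by $a$. Hence {\it every} pair of axial values with
\[
0<6|\omega_0|\leq|B|
\]
occurs in a geodesically complete, globally hyperbolic universe with $0<p<\mu$.

\section{Conclusion}

For rigidly rotating charged perfect-fluid universes with a regular axis,
infinite radial extent and the weak energy condition, chronology is decided by
the single condition \eref{criterion}. The radially complete universes with
$\mu\geq|p|$ are either globally hyperbolic or totally vicious. The proof uses
neither an equation of state nor an explicit form of the metric.

In the force-free examples of \cite{KH} a stronger magnetic field brings the CTC
closer to the axis. Corollary~\ref{cor} shows that, under the above hypotheses and
without the Lorentz force, their existence does not depend on that field at all.
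With the Lorentz force, section~\ref{sec6} shows that no magnetic field on the
axis is strong enough to guarantee them. The chronological rotating examples
require an exact balance, since an arbitrarily small $\nu$ makes them totally
vicious.

We have not treated differential rotation. We also leave open whether
\eref{criterion} can be met by a rotating fluid whose equation of state and
specific charge are both prescribed.

\end{document}
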